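\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Ham}{\mathrm{Ham}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{prob}{Problem}[section]
\newtheorem{exm}{Example}[section]
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Hamiltonian Carleman approximation]
{A short proof of Hamiltonian Carleman approximation for coadjoint orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cO_0$ be a real coadjoint orbit with simply connected components
whose complexification $\cO$ is closed. Deng and Wold showed that
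Hamiltonian automorphisms of $\cO_0$ admit Carleman approximation by
holomorphic symplectic automorphisms of $\cO$ preserving $\cO_0$.
We give a short and elementary proof. The approximating map is the
quotient of two infinite compositions of shears, which are built in
alternate steps.
\end{abstract}

\maketitle

\section{Introduction}

Give $\R^{2n}$ and $\C^{2n}$ their standard real and holomorphic
symplectic forms. A question of N.~Sibony, recorded in \cite{DW}, reads
as follows.

\begin{prob}\label{prob}
Given a symplectic diffeomorphism of $\R^{2n}$, is there a holomorphic
symplectic automorphism of $\C^{2n}$ which preserves $\R^{2n}$ and
approximates the given map there, with an error that decays at infinity
as fast as one prescribes?
\end{prob}

Deng and Wold gave a positive answer, and they did so for a large class
of coadjoint orbits. As in their paper, $\Ham(X,\omega)$ stands for the
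group of symplectic automorphisms of $X$ that can be joined to the
identity by a smooth path of symplectic automorphisms. The automorphisms
are smooth if $X$ is real and holomorphic if $X$ is complex. Our purpose
is to give a simpler proof of their theorem.

\begin{thm}[Deng--Wold \cite{DW}]\label{thm:main}
Let $G_0$ be a real form of a complex Lie group $G$. Let
$\cO_0\subset\g_0^*$ and $\cO\subset\g^*$ be coadjoint orbits of $G_0$
and $G$ with $\cO_0\subset\cO$, and let $\omega_0,\omega$ be their
canonical symplectic forms. Suppose that $\cO$ is closed and that every
component of $\cO_0$ is simply connected. Then for every
$\phi\in\Ham(\cO_0,\omega_0)$, every $r\in\mathbb N$ and every continuous
$\epsilon:\cO_0\to(0,\infty)$ there is $\psi\in\Ham(\cO,\omega)$ with
$\psi(\cO_0)=\cO_0$ and
\[
\dist\bigl(j^r_x(\psi|_{\cO_0}),\,j^r_x\phi\bigr)<\epsilon(x)
\qquad\text{for all }x\in\cO_0 .
\]
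\end{thm}

Here $\dist$ is any fixed metric defining the topology of the jet space
$J^r(\cO_0,\cO_0)$.

Carleman approximation by automorphisms begins with Kutzschebauch and
Wold \cite{KW}, whose maps need not preserve the real subspace. After
\cite{DW}, Huang \cite{H} treated Calogero--Moser spaces, Huang and
Kutzschebauch \cite{HK} treated cotangent bundles, and Deng, Huang,
Kutzschebauch and Wold \cite{DHKW} obtained general theorems for Stein
complexifications with suitable density properties.

The main difficulty is a circularity. One approximates $\phi$ by a
growing composition of holomorphic automorphisms, and keeps a smooth
remainder which is the identity on a large set. For the composition to
converge to an automorphism, the next factor should be almost the
identity on a complex ball whose radius depends on the latest factor.
The remainder must then be trivial on the real points of this ball. But
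the set on which the remainder is made trivial has to be fixed
\emph{before} the latest factor is chosen. In \cite{DW} and \cite{DHKW}
this is overcome by nesting two approximations and two cutoffs in each
inductive step, with a chain of auxiliary radii.

We avoid the circularity by writing
\[
\phi\approx a_j\circ f_j\circ b_j^{-1},
\]
with the remainder $f_j$ in the middle, and adding a factor alternately
to $a_j$ and to $b_j$. Each of the two sequences converges by itself.
While $a_j$ is being changed, $b_j$ stays fixed, so the radius needed at
the next step is already known, and vice versa. A step thus consists of
one radius, one approximation and one compactly supported cutoff. To our
knowledge this arrangement is new.

The local ingredients are known, and we include their proofs. Combining
local approximation with a cutoff of the potential is the strategy of
\cite{DW}, as is the use of powers of linear functions on $\g^*$.
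Approximation of flows by shears comes from Anders\'en--Lempert theory
\cite{A,AL,FR}, and in the symplectic case from Forstneri\v c \cite{F}.
As in \cite{DHKW}, we discretize a flow only after making it holomorphic,
so that the Cauchy estimates take care of derivatives. In place of
polynomial convexity and Mergelyan-type theorems we use Weierstrass'
Gaussian integral, a classical device in this subject (see \cite{FFW}).
Finally, we treat time as one more complex variable, so that the limit
comes with a smooth path to the identity.

Section~\ref{sec:prelim} collects the facts we need about orbits and
isotopies. Section~\ref{sec:proof} contains the local approximation
theorem, followed by the proof of Theorem~\ref{thm:main}. Two examples
are given in Section~\ref{sec:examples}.

\section{Preliminaries on coadjoint orbits and isotopies}\label{sec:prelim}

\subsection{Real and complex coadjoint orbits}

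A basis of $\g_0$ identifies $\g_0^*\subset\g^*$ with $\R^N\subset\C^N$.
We regard $v\in\g$ as a linear function $v(z)$ on $\C^N$, and we put
\[
X_v(z)=\frac{d}{ds}\Big|_{s=0}\Ad^*(\exp sv)z .
\]
The canonical forms are given by $\omega(X_u,X_v)(z)=z([u,v])$, and by
the same formula with $u,v\in\g_0$ on $\cO_0$ (see \cite{K}). Since also
$du(X_v)(z)=z([u,v])$, we have $\iota_{X_u}\omega=du$, and $u$ is constant
along the flow of $X_u$. For a polynomial $P(t,z)$ on $\C\times\C^N$ set
\[
X_P(t,z)=\sum_{i=1}^N\frac{\partial P}{\partial z_i}(t,z)\,X_{z_i}(z).
\]
On $\cO$ this is the Hamiltonian vector field of $P(t,\cdot)$. The same
is true on $\cO_0$ if $t$ is real and $P$ is \emph{real}, meaning that
it has real coefficients.

We use the standard fact that a closed orbit of a smooth Lie group action
is an embedded submanifold \cite[2.13]{MZ}. The next observation is also
made in \cite{DW}, with a different proof.

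\begin{lem}\label{lem:closed}
If $\cO$ is closed in $\C^N$, then $\cO_0$ is a closed submanifold of
$\R^N$.
\end{lem}

\begin{proof}
Let $x\in\cO\cap\R^N$ and $V=\{X_v(x):v\in\g_0\}\subset\R^N$, so that
$T_x\cO=V\oplus iV$. Let $\pi:\C^N\to V\oplus iV$ be the complexification
of a linear projection $\R^N\to V$. Then $\pi$ is injective on a
neighbourhood $U$ of $x$ in $\cO$, and the map $G_0\to V$,
$g\mapsto\pi(gx)$, is a submersion at the identity. So for every
$y\in U\cap\R^N$ near $x$ there is $g\in G_0$ with $gx\in U$ and
$\pi(gx)=\pi(y)$, whence $y=gx$. Thus all $G_0$-orbits in $\cO\cap\R^N$
are relatively open, and therefore they are all closed.
\end{proof}

From now on $\cO$ is assumed to be closed.

\subsection{Hamiltonian isotopies}

Put $I=[0,1]$. We identify a family of maps $f_t$ with the map
$f(t,x)=(t,f_t(x))$, and write $fg$ for $f\circ g$. Unless stated
otherwise, convergence means locally uniform convergence of all
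derivatives in all variables, including $t$. We use three facts from
calculus. Composition is continuous. If diffeomorphisms converge to the
identity on an open set, then so do their inverses. If time dependent
vector fields converge, then their flows are eventually defined, and
converge, on every compact part of the domain of the limiting flow.

Let $\cH$ be the set of Hamiltonian isotopies of $\cO_0$. These are the
smooth families of diffeomorphisms $f_t$, $t\in I$, with $f_0=\id$, whose
vector field $Y_t=(\partial_tf_t)\circ f_t^{-1}$ satisfies
$\iota_{Y_t}\omega_0=dH_t$ for some smooth \emph{potential}
$H:I\times\cO_0\to\R$. Fix a base point in each component of $\cO_0$.
Integrating $\iota_{Y_t}\omega_0$ from the base points gives the
\emph{normalized} potential, which depends continuously on $Y$.

If $f$ and $g$ have potentials $H$ and $K$, then the chain rule and the
identity $f_t^*\omega_0=\omega_0$ show that
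\begin{equation}\label{eq:potential}
f^{-1}g\quad\text{has the potential}\quad (K-H)\circ f .
\end{equation}
So $\cH$ is a group. For $R\ge0$ put
\begin{align*}
\cH_R&=\{f\in\cH:\ \text{some potential of $f$ vanishes wherever }|x|<3R\},\\
B_R&=\{(t,z)\in\C^{1+N}:\ |t|^2+|z|^2<R^2\}.
\end{align*}
In particular $\cH_0=\cH$ and $B_0=\emptyset$. An element of $\cH_R$
fixes all $(t,x)$ with $|x|<3R$, so $\cH_R$ is a group too, by
\eqref{eq:potential}.

\section{Shears and Hamiltonian Carleman approximation}\label{sec:proof}

A vector $v\in\g_0$ and a real polynomial $p(t,\lambda)$ define a
\emph{shear}
\[
\sigma_t(z)=\Ad^*\bigl(\exp(t\,p(t,v(z))\,v)\bigr)z,
\qquad (t,z)\in\C^{1+N}.
\]
Since $v\circ\sigma_t=v$, replacing $p$ by $-p$ gives the inverse map, so
$\sigma$ is a holomorphic automorphism of $\C^{1+N}$. For the same reason
$\sigma_t$ is the flow of $X_Q$, where $Q=q(t,v(z))$ and $q$ is a real
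polynomial with $\partial_\lambda q=\partial_t(tp)$.

Let $\cS$ be the group generated by the shears. By what was just said,
for $t\in I$ every element of $\cS$ restricts to a path of holomorphic
symplectic automorphisms of $\cO$ starting at the identity. It also
restricts to an element of $\cH$, which we denote by the same letter.

\subsection{Polynomial potentials and their flows}

\begin{lem}\label{lem:poly}
Let $H:I\times\cO_0\to\R$ be smooth and vanish for $|x|<3R$. Then there
are real polynomials $P_k$ such that $P_k\to H$ on $I\times\cO_0$ and
$P_k\to0$ on $B_R$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:closed}, $H$ extends to a smooth real function $h(y)$
on $\R^{1+N}$ which vanishes for $|y|<2R$. It suffices to approximate on
one compact set at a time, so we may assume that $h$ has compact support.
The entire functions
\[
h_k(w)=\Bigl(\frac k\pi\Bigr)^{(1+N)/2}\int_{\R^{1+N}}
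h(y)\,e^{-k\sum_l(w_l-y_l)^2}\,dy
\]
are real on $\R^{1+N}$ and converge to $h$ there. If
$w=\xi+i\eta\in B_R$ and $|y|\ge2R$, then
\[
|\xi-y|^2-|\eta|^2\ \ge\ (2R-|\xi|)^2-(R^2-|\xi|^2)
\ =\ R^2+2(R-|\xi|)^2 .
\]
So the exponential has modulus at most $e^{-kR^2}$, and $h_k\to0$ on
$B_R$. Take for $P_k$ a Taylor polynomial of $h_k$ at $0$ of sufficiently
high degree.
\end{proof}

For a polynomial $P$, let $\Omega_P\subset\C^{1+N}$ be the open set of
those $(t,z)$ for which the solution of
\[
\gamma'(s)=t\,X_P(st,\gamma(s)),\qquad\gamma(0)=z,
\]
exists for $0\le s\le1$, and put $\Phi_P(t,z)=(t,\gamma(1))$. This is the
flow of $X_P$ along the segment from $0$ to $t$. We approximate it by
Euler's method (compare \cite[Theorem 2.1.26]{AM}).

\begin{lem}\label{lem:euler}
If $P$ is real, then there are $A_n\in\cS$ with $A_n\to\Phi_P$ on
$\Omega_P$.
\end{lem}

\begin{proof}
By polarization, the powers of the linear functions $v\in\g_0$ span the
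real polynomials in $z$. Hence
\[
X_P(t,z)=\sum_{i=1}^m p_i(t,v_i(z))\,X_{v_i}(z)
\]
with $v_i\in\g_0$ and real polynomials $p_i$. Let $E_{\tau,h}$ be the
composition of the $m$ maps
$z\mapsto\Ad^*(\exp(h\,p_i(\tau,v_i(z))\,v_i))z$. It is entire in
$(\tau,h,z)$, and
\begin{equation}\label{eq:step}
E_{\tau,h}(z)=z+hX_P(\tau,z)+O(h^2).
\end{equation}
Given $n$, write $E_k=E_{kt/n,\,t/n}$ and set
$A_{n,t}=E_{n-1}\circ\dots\circ E_0$. This is a composition of $mn$
shears, so $A_n\in\cS$.

Let $(t,z)$ range over a compact subset of $\Omega_P$. The curves
$\gamma$ then stay in some ball $\{|\zeta|\le\rho\}$. By \eqref{eq:step}
there is a constant $C$, independent of $t,z,k,n$, such that $E_k$ is
$(1+C/n)$-Lipschitz on $\{|\zeta|\le\rho+1\}$ and
\[
\bigl|E_k\bigl(\gamma(\tfrac kn)\bigr)-\gamma(\tfrac{k+1}n)\bigr|\le C/n^2 .
\]
So the errors $\delta_k=|E_{k-1}\circ\dots\circ E_0(z)-\gamma(k/n)|$
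satisfy $\delta_0=0$ and $\delta_{k+1}\le(1+C/n)\delta_k+C/n^2$, as long
as $\delta_k\le1$. For $n\ge e^C$, induction on $k\le n$ gives
\[
\delta_k\le\frac{(1+C/n)^k-1}{n}\le\frac{e^C}{n}\le 1 .
\]
Taking $k=n$, we see that $A_n\to\Phi_P$ locally uniformly on $\Omega_P$.
The derivatives converge by the Cauchy estimates.
\end{proof}

\subsection{An Anders\'en--Lempert type factorization}

After a small compactly supported change, an element of $\cH_R$ splits
into a holomorphic factor close to the identity on $B_R$ and a remainder
which is trivial as far out as we like.

\begin{thm}\label{thm:local}
Let $R,S\ge0$ and $f\in\cH_R$. Then there are factorizations
\[
f\,c_n=A_n\,g_n\qquad(c_n\in\cH,\quad A_n\in\cS,\quad g_n\in\cH_S)
\]
such that $A_n^{\pm1}\to\id$ on $B_R$, $c_n^{\pm1}\to\id$ on
$I\times\cO_0$, and all $c_n$ equal the identity outside one compact set.
\end{thm}

\begin{proof}
\textbf{Step 1: Approximation.}
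Apply Lemma~\ref{lem:poly} to a potential of $f$ which vanishes for
$|x|<3R$. The fields $X_{P_k}$ converge to the vector field of $f$ on
$I\times\cO_0$, and to $0$ on $B_R$. Note that $(st,z)\in B_R$ whenever
$(t,z)\in B_R$ and $s\in I$. Hence each compact subset of $I\times\cO_0$
or of $B_R$ lies in $\Omega_{P_k}$ for large $k$, and $\Phi_{P_k}$
converges to $f$ on $I\times\cO_0$ and to $\id$ on $B_R$.
Lemma~\ref{lem:euler} and a diagonal choice give $A_n\in\cS$ with
\[
A_n\to f\ \text{ on }I\times\cO_0,\qquad A_n\to\id\ \text{ on }B_R .
\]
It follows that also $A_n^{-1}\to\id$ on $B_R$.

\textbf{Step 2: Cutoff.}
The isotopies $e_n=f^{-1}A_n\in\cH$ converge to the identity. So their
vector fields, and hence their normalized potentials $K_n$, converge to
$0$. Since $\cO_0$ is closed, there is a compactly supported smooth
function $\chi$ on $\cO_0$ which equals $1$ for $|x|\le3S+1$. Let
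$c_n\in\cH$ be generated by the compactly supported potential $\chi K_n$.
Then $c_n^{\pm1}\to\id$, and $c_n=\id$ outside
$I\times\operatorname{supp}\chi$.

Put $g_n=e_n^{-1}c_n$, so that $A_ng_n=fc_n$. By \eqref{eq:potential},
$g_n$ has the potential $((\chi-1)K_n)\circ e_n$. For large $n$ the map
$e_n$ moves the points with $|x|\le3S$ by less than $1$, and then this
potential vanishes for $|x|<3S$. Discarding finitely many $n$, we get
$g_n\in\cH_S$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Choose a smooth path $\phi_t$ of symplectic automorphisms of $\cO_0$ from
$\id$ to $\phi$, with vector field $Y_t$. The forms $\iota_{Y_t}\omega_0$
are closed by Cartan's formula, and hence exact, because the components
of $\cO_0$ are simply connected. So the path is an element $f_0$ of
$\cH=\cH_0$. In what follows, the subscript $j$ numbers the steps of the
construction.

Starting from $f_0$, $a_0=b_0=\id$ and $R_0=0$, we construct
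$a_j,b_j\in\cS$, radii $R_j$ and $f_j\in\cH_{R_j}$ so that, with
\[
F_j=a_j\,f_j\,b_j^{-1}\in\cH ,
\]
the following hold for all $j\ge0$.
\begin{itemize}
\item[$(1_j)$] $B_{R_j}$ contains
$\overline{B_j}\cup a_j^{-1}(\overline{B_j})$ if $j$ is even, and
$\overline{B_j}\cup b_j^{-1}(\overline{B_j})$ if $j$ is odd.
\item[$(2_j)$] $|a_{j+1}^{\pm1}-a_j^{\pm1}|<2^{-j}$ and
$|b_{j+1}^{\pm1}-b_j^{\pm1}|<2^{-j}$ on $\overline{B_j}$.
\item[$(3_j)$] For all $(t,x)\in I\times\cO_0$, the $r$-jets of
$F_{j+1,t}$ and $F_{j,t}$ at $x$ are at distance less than
$2^{-j-2}\epsilon(x)$.
\end{itemize}
Condition $(1_0)$ holds since $B_0=\emptyset$. Suppose that
$a_j,b_j,R_j,f_j$ are given and satisfy $(1_j)$.

\smallskip
\emph{If $j$ is even}, put $b_{j+1}=b_j$. Condition $(1_{j+1})$ involves
only $b_{j+1}$, so we can fix $R_{j+1}$ satisfying it right away.
Theorem~\ref{thm:local}, with $R=R_j$ and $S=R_{j+1}$, gives
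$f_jc_n=A_ng_n$. Put
\[
a_{j+1}=a_jA_n,\qquad f_{j+1}=g_n,\qquad\text{so that}\qquad
F_{j+1}=a_j\,f_j\,c_n\,b_j^{-1}.
\]

\emph{If $j$ is odd}, put $a_{j+1}=a_j$, and again fix $R_{j+1}$
satisfying $(1_{j+1})$. Theorem~\ref{thm:local}, applied to $f_j^{-1}$,
gives $f_j^{-1}c_n=A_ng_n$. Put
\[
b_{j+1}=b_jA_n,\qquad f_{j+1}=g_n^{-1},\qquad\text{so that}\qquad
F_{j+1}=a_j\,c_n^{-1}f_j\,b_j^{-1}.
\]

In both cases $f_{j+1}\in\cH_{R_{j+1}}$, and it remains to choose $n$.
We have $A_n^{\pm1}\to\id$ uniformly on the compact set in $(1_j)$. For
even $j$ this gives $a_jA_n\to a_j$ and $A_n^{-1}a_j^{-1}\to a_j^{-1}$
uniformly on $\overline{B_j}$, and for odd $j$ it gives the same with
$b_j$. So $(2_j)$ holds for large $n$. Moreover $F_{j+1}\to F_j$ as
$n\to\infty$, and the two maps agree outside a compact set independent of
$n$, on which $\epsilon$ has a positive minimum. So $(3_j)$ holds for
large $n$ as well. This completes the construction.

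\smallskip
By $(2_j)$, the sequences $a_j$, $a_j^{-1}$, $b_j$, $b_j^{-1}$ all
converge on $\C^{1+N}$. Hence $a=\lim a_j$ and $b=\lim b_j$ are
holomorphic automorphisms, with inverses $\lim a_j^{-1}$ and
$\lim b_j^{-1}$. Put
\[
\Psi=a\,b^{-1}=\lim a_jb_j^{-1}.
\]
Both $\Psi$ and $\Psi^{-1}$ are limits of elements of $\cS$, and $\cO$
and $\cO_0$ are closed. Therefore $\Psi_0=\id$, and for $t\in I$ the map
$\Psi_t$ restricts to a holomorphic symplectic automorphism of $\cO$
which takes $\cO_0$ onto itself. In particular $\psi=\Psi_1|_{\cO}$
belongs to $\Ham(\cO,\omega)$.

Finally, let $L\subset I\times\cO_0$ be compact. The sets $b_j^{-1}(L)$
are uniformly bounded and $R_j\ge j$, so $f_j$ is the identity on
$b_j^{-1}(L)$ for large $j$. For such $j$ we have $F_j=a_jb_j^{-1}$ on
$L$. Thus $F_j\to\Psi$ on $I\times\cO_0$. Since $F_{0,t}=\phi_t$, summing
the estimates $(3_j)$ gives
\[
\dist\bigl(j^r_x(\Psi_t|_{\cO_0}),\,j^r_x\phi_t\bigr)\le\epsilon(x)/2
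\qquad\text{for all }(t,x)\in I\times\cO_0 .
\]
The case $t=1$ is the assertion of the theorem. \qed

\begin{rem}\label{rem}
The proof approximates the whole isotopy $\phi_t$, by automorphisms
$\Psi_t$ which are defined on all of $\g^*$ and depend holomorphically on
$t\in\C$. Simple connectivity served only to find a potential for
$\phi_t$. It can be dropped when $\phi$ is the end point of a Hamiltonian
isotopy, in agreement with \cite[Theorem 3.9]{DHKW}.
\end{rem}

\section{Two examples}\label{sec:examples}

\begin{exm}[Euclidean space]
For the real and complex Heisenberg groups of dimension $2n+1$, the
hyperplanes on which the central coordinate equals $1$ are coadjoint
orbits. They are copies of $\R^{2n}\subset\C^{2n}$ with the standard
forms. A symplectic diffeomorphism $\phi$ of $\R^{2n}$ is joined to
$d\phi(0)$ by the smooth path $t\phi(0)+(\phi(tx)-\phi(0))/t$, and
$\mathrm{Sp}(2n,\R)$ is connected. So Theorem~\ref{thm:main} applies to
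every such $\phi$, and we recover the solution of Problem~\ref{prob}
given in \cite{DW}.
\end{exm}

\begin{exm}[Hyperboloids]
For $SL(2,\R)\subset SL(2,\C)$ and real $c\ne0$, the quadric
$z_1^2+z_2^2-z_3^2=c$ is, in suitable coordinates, a closed coadjoint
orbit. If $c<0$, its real points form two simply connected orbits, and
Theorem~\ref{thm:main} applies to each of them. If $c>0$, they form a
single orbit diffeomorphic to a cylinder, and Remark~\ref{rem} applies.
\end{exm}

\begin{thebibliography}{99}

\bibitem{AM} R. Abraham and J. E. Marsden, \emph{Foundations of
Mechanics}, 2nd ed., Benjamin/Cummings, 1978.

\bibitem{A} E. Anders\'en, \emph{Volume-preserving automorphisms of
$\C^n$}, Complex Variables Theory Appl. \textbf{14} (1990), 223--235.

\bibitem{AL} E. Anders\'en and L. Lempert, \emph{On the group of
holomorphic automorphisms of $\C^n$}, Invent. Math. \textbf{110} (1992),
371--388.

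\bibitem{DHKW} F. Deng, G. Huang, F. Kutzschebauch and E. F. Wold,
\emph{Holomorphic approximation for real diffeomorphism groups},
arXiv:2608.12565.

\bibitem{DW} F. Deng and E. F. Wold, \emph{Hamiltonian Carleman
approximation and the density property for coadjoint orbits}, Ark. Mat.
\textbf{60} (2022); arXiv:1911.09505.

\bibitem{FFW} J. E. Forn\ae ss, F. Forstneri\v c and E. F. Wold,
\emph{Holomorphic approximation: the legacy of Weierstrass, Runge,
Oka--Weil, and Mergelyan}, arXiv:1802.03924.

\bibitem{F} F. Forstneri\v c, \emph{Actions of $(\R,+)$ and $(\C,+)$ on
complex manifolds}, Math. Z. \textbf{223} (1996), 123--153.

\bibitem{FR} F. Forstneri\v c and J.-P. Rosay, \emph{Approximation of
biholomorphic mappings by automorphisms of $\C^n$}, Invent. Math.
\textbf{112} (1993), 323--349.

\bibitem{H} G. Huang, \emph{Holomorphic approximation of symplectic
diffeomorphisms for Calogero--Moser spaces}, arXiv:2404.08505.

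\bibitem{HK} G. Huang and F. Kutzschebauch, \emph{Holomorphic
approximation for Hamiltonian diffeomorphism groups via the symplectic
density property}, arXiv:2610.13718.

\bibitem{K} A. A. Kirillov, \emph{Lectures on the Orbit Method}, Grad.
Stud. Math. 64, Amer. Math. Soc., 2004.

\bibitem{KW} F. Kutzschebauch and E. F. Wold, \emph{Carleman
approximation by holomorphic automorphisms of $\C^n$}, J. Reine Angew.
Math. \textbf{738} (2018), 131--148.

\bibitem{MZ} D. Montgomery and L. Zippin, \emph{Topological
Transformation Groups}, Interscience, 1955.

\end{thebibliography}

\end{document}
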